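\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,latexsym,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\newenvironment{proofof}[1]
      {\medskip\noindent{\bf Proof of #1:}\hspace{1mm}}
      {\hfill$\Box$\medskip}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\F}{\mathbb{F}}

\title{On F\"uredi's theorem for nearly square zero-one matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a zero-one matrix with at most $t$ ones in each row, and let $\ex(m,n,A)$ be the largest number of ones in an $m\times n$ zero-one matrix avoiding $A$. If the order of the rows is ignored, a theorem of F\"uredi and of Alon, Krivelevich and Sudakov gives the bound $O(nm^{1-1/t}+m)$. Janzer, Janzer, Magnan and Methuku recovered this bound in the ordered setting for $m=n$, up to a factor $n^{o(1)}$, and raised the question of whether such a factor is needed when $t\geq 2$.

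We show that it is needed for rectangular matrices, for every $t\geq 2$, and that for $t=2$ any polynomial imbalance is enough. Namely, for every $\epsilon>0$ there is a pattern $A$ with two ones in each row such that
$$\ex(m,n,A)=n\sqrt{m}\cdot 2^{(\log n)^{1/2+o(1)}}$$
whenever $n^{1+\epsilon}\leq m\leq n^{2-\epsilon}$. The case $m=n$ itself remains open.
\end{abstract}

\section{Introduction}

A zero-one matrix $M$ {\it contains} a zero-one matrix $A$, called the {\it pattern}, if $A$ can be obtained from $M$ by deleting rows and columns and turning ones into zeros. Otherwise $M$ is {\it $A$-free}. We write $\ex(m,n,A)$ for the largest number of ones in an $A$-free matrix with $m$ rows and $n$ columns. Estimating this function is the Tur\'an problem for bipartite graphs whose two sides are linearly ordered. Its systematic study began with F\"uredi and Hajnal \cite{FH92}, and its applications include F\"uredi's bound for unit distances in convex polygons \cite{F90} and the proof of the Stanley--Wilf conjecture by Marcus and Tardos \cite{MT04}.

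The order can change the answer considerably. Pach and Tardos \cite{PT06} found ordered cycles $A$ of arbitrarily large length with
$$\ex(n,n,A)=\Omega(n^{4/3}).$$
For forests, where the unordered answer is linear, Pettie and Tardos \cite{PT24} found patterns with
$$\ex(n,n,A)\geq n\,2^{\Omega(\sqrt{\log n})},$$
and Gishboliner and Li \cite{GL26} recently proved the upper bound $n^{1+o(1)}$ for all such patterns.

We are concerned here with patterns which have a bounded number of ones in each row. In the unordered setting these are covered by the following theorem of F\"uredi \cite{F91} and of Alon, Krivelevich and Sudakov \cite{AKS03}.

\begin{theorem}\label{unordered}
Let $A$ be a pattern with at most $t$ ones in each row. If no permutation of the rows of an $m\times n$ zero-one matrix $M$ contains $A$, then the number of ones in $M$ is
$$O\left(nm^{1-1/t}+m\right).$$
\end{theorem}

The theorem is usually quoted for $m=n$, but the shape of $M$ plays no part in it. Indeed, let $A$ have $a$ rows and $k\geq t$ columns. Among any $k$ columns of $M$ there must be $t$ whose ones share fewer than $a$ rows. By double counting, the row sums $d_r$ of $M$ satisfy $\sum_r\binom{d_r}{t}=O(n^t+m)$, and convexity gives the bound.

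Methuku and Tomon \cite{MT22} conjectured that for square matrices the exponent in Theorem \ref{unordered} survives when the order is taken into account. This was proved by B.~Janzer, O.~Janzer, Magnan and Methuku \cite{JJMM24}.

\begin{theorem}\label{JJMM}
If $A$ has at most $t$ ones in each row, then $\ex(n,n,A)\leq n^{2-1/t+o(1)}$.
\end{theorem}

For $t=1$ the error term cannot be removed, because of Davenport--Schinzel sequences \cite{FH92}, and the authors of \cite{JJMM24} suggested that it may be necessary in general. They also gave evidence in the other direction. For $t\geq 2$ they obtained the bound $O(n^{2-1/t})$ whenever the columns of $A$ can be cut into $t$ intervals so that each row has at most one $1$ in each interval.

Our main result is that, for every $t\geq 2$, the ordered form of Theorem \ref{unordered} is false, and by more than any power of $\log n$. This happens in a range where the term $nm^{1-1/t}$ exceeds $m$ by a power of $n$. For $t=2$ the range comes arbitrarily close to $m=n$ on the logarithmic scale.

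\begin{theorem}\label{main}
Put $\alpha_2=1$, and $\alpha_t=\frac{t(t+1)}{t+2}$ for $t\geq 3$. For every $t\geq 2$ and $\epsilon>0$ there are a pattern $A$ with exactly $t$ ones in each row and a constant $c>0$ such that
$$\ex(m,n,A)\geq nm^{1-1/t}\cdot 2^{c\sqrt{\log n}}$$
whenever $n$ is sufficiently large and $n^{\alpha_t+\epsilon}\leq m\leq n^{t-\epsilon}$.
\end{theorem}

For $t=2$ we prove in Section 3 an upper bound which matches this up to a power of $\log\log n$ in the exponent. Thus, for each fixed $1<\alpha<2$ and $m=\lfloor n^{\alpha}\rfloor$, the worst patterns with two ones in each row lose a factor of exactly $2^{(\log n)^{1/2+o(1)}}$. We stress that the question in \cite{JJMM24} was asked for square matrices. Our pattern grows as $\epsilon\to 0$, and we do not decide the case $m=n$.

Theorem \ref{main} is proved in Section 2. Behind it is the familiar coloring of pairs of binary words by the first position at which they differ, which has no monochromatic triangle. We arrange that pairs of columns of different colors have their common rows at different scales, so that these rows cannot interlace. The difficulty is that a row has polynomially many ones, far more than the available scales can separate. We therefore need an algebraic construction in which the pairs that are not separated have only a bounded number of common rows.

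\section{Proof of Theorem \ref{main}}

All logarithms are in base $2$. We identify $\F_p$ with $\{0,\dots,p-1\}$ when convenient. For a set $T$ of columns of a matrix, $N(T)$ denotes the set of rows which have a one in every column of $T$.

Fix $t\geq 2$ and $\epsilon>0$. If $t\geq 3$, put $(\eta,\nu)=(1,t)$. If $t=2$, put $(\eta,\nu)=(D-2,D)$, where $D\geq 4$ is an even integer with $\frac{D+1}{2D-1}<\frac{1+\epsilon}{2}$. In both cases
\begin{equation}\label{eq:range}
\frac{\nu+1}{\eta+\nu+1}<\frac{\alpha_t+\epsilon}{t}.
\end{equation}
We also put $k_1=(t-1)2^t$. All implied constants in this section depend only on $t$ and $\epsilon$.

Suppose that $H,V,X$ are finite sets and that we have a map $\varphi_h:X\times\F_p\to V$ for each $h\in H$. We call a $t$-set $\{h_1,\dots,h_t\}\subset H$ {\it good} if for all $v_1,\dots,v_t\in V$ there is an $s\in\F_p$ with the following property. For any $w_1,\dots,w_t\in\F_p$, the system
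$$\varphi_{h_j}(x,w_j)=v_j\qquad (1\leq j\leq t)$$
has at most one solution $x\in X$, and it has none unless $w_1+\dots+w_t=s$.

Our first step is to find such maps with many good sets and with $X$ as large as possible. They will reduce the theorem to a problem about sums in $\F_p$.

\begin{proposition}\label{prop:maps}
There is a constant $k$ such that for every sufficiently large prime $p$ there are sets with $|H|=p^{\eta}$, $|V|=p^{\nu}$, $|X|=p^{t\nu-1}$ and maps $\varphi_h:X\times\F_p\to V$ with the following property. Among any $k$ elements of $H$ there are $k_1$ elements all of whose $t$-subsets are good.
\end{proposition}

For $t=2$ we need a fact about the space $\mathcal{A}$ of skew-symmetric $D\times D$ matrices over $\F_p$, where $p$ is odd. Call a family in $\mathcal{A}$ {\it degenerate} if the difference of any two of its members is singular. The next lemma follows from the eigenvalues computed by Delsarte and Goethals \cite{DG75}. We include a direct argument.

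\begin{lemma}\label{lemma:skew}
A degenerate subset of $\mathcal{A}$ has at most $p^{-(D-1)}|\mathcal{A}|$ elements.
\end{lemma}

\begin{proofof}{Lemma \ref{lemma:skew}}
A degenerate set is independent in the Cayley graph on $\mathcal{A}$ whose generators are the invertible matrices. Write $S\in\mathcal{A}$ as
$$S=\begin{pmatrix}0&u^{T}\\-u&S_0\end{pmatrix}.$$
As $D-1$ is odd, $S_0$ is singular. If some non-zero $\kappa\in\ker S_0$ has $u\cdot\kappa=0$, then $(0,\kappa)\in\ker S$. Otherwise $\ker S_0$ is a line $\langle\kappa\rangle$ with $u\cdot\kappa\neq 0$, and then $S$ is invertible. Indeed, if $(\mu,\xi)\in\ker S$, then $S_0\xi=\mu u$ and $u\cdot\xi=0$. Taking the product of the first equation with $\kappa$ gives $\mu=0$, so $\xi\in\langle\kappa\rangle$, and then $\xi=0$.

The number $N_0$ of matrices $S_0$ whose kernel is a given line does not depend on the line. Hence the graph has degree $N_0p^{D-2}(p^{D-1}-1)$. Its other eigenvalues are the sums of $\psi(\sum_{i<j}B_{ij}S_{ij})$ over the invertible $S$, where $\psi$ is a non-trivial additive character of $\F_p$ and $0\neq B\in\mathcal{A}$. By permuting coordinates we may assume that the first row of $B$ is $(0,b^T)$ with $b\neq 0$. The sum of $\psi(b\cdot u)$ over all $u$ with $u\cdot\kappa\neq 0$ equals $-p^{D-2}$ if $b\in\langle\kappa\rangle$, and $0$ otherwise. So each of these eigenvalues has absolute value at most $N_0p^{D-2}$. By Hoffman's bound (see \cite{H21}), an independent set in a $\Delta$-regular graph with least eigenvalue at least $-\lambda$ has density at most $\lambda/(\Delta+\lambda)$. Here this ratio is $p^{-(D-1)}$.
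\end{proofof}

\begin{proofof}{Proposition \ref{prop:maps}}
Suppose first that $t\geq 3$. Let $H=\F_p$ and $V=\F_p^t$, and let $X$ be the set of $t\times t$ matrices of trace zero. Put
$$u_h=(1,h,\dots,h^{t-1})^T,\qquad \varphi_h(x,w)=xu_h+wu_h.$$
For distinct $h_1,\dots,h_t$ the vectors $u_{h_j}$ form a basis, so there is a unique matrix $B$ with $Bu_{h_j}=v_j$ for all $j$. The system says that $(B-x)u_{h_j}=w_ju_{h_j}$ for all $j$. This determines $x$ and implies that $w_1+\dots+w_t=\operatorname{tr}B$. Hence every $t$-set is good, and we can take $k=k_1$.

Now let $t=2$. Let $H$ be any set of size $p^{D-2}$, let $V=\F_p^D$, and let
$$X=\{(x,y)\in\F_p^D\times\F_p^D:\ x_1+y_1=0\}.$$
Choose matrices $S_h\in\mathcal{A}$, $h\in H$, independently and uniformly at random. With $e=(1,0,\dots,0)^T$, put
$$\varphi_h((x,y),w)=y+we+S_h(x+we).$$

We claim that $\{h_1,h_2\}$ is good whenever $S_{h_1}-S_{h_2}$ is invertible. In this case the map $(x,y)\mapsto(y+S_{h_1}x,\,y+S_{h_2}x)$ is a bijection of $\F_p^{2D}$, so the system has at most one solution. Let $(x^*,y^*)$ be the preimage of $(v_1,v_2)$ under this bijection, and put $s=x^*_1+y^*_1$. Suppose that $(x,y)\in X$ is a solution, and let $\xi=x^*-x$ and $\zeta=y^*-y$. Then $\xi_1+\zeta_1=s$ and
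$$\zeta-w_je=-S_{h_j}(\xi-w_je)\qquad(j=1,2).$$
If $w_1=w_2$, this forces $\xi=\zeta=w_1e$, so $s=w_1+w_2$. In general, skew-symmetry gives
$$0=(\xi-w_je)\cdot(\zeta-w_je)=w_j^2-sw_j+\xi\cdot\zeta\qquad(j=1,2).$$
So if $w_1\neq w_2$, they are the two roots of this quadratic, and again $s=w_1+w_2$. This proves the claim.

It remains to rule out large degenerate families among the $S_h$. For $S\in\mathcal{A}$, let $F_S$ be the polynomial function $S'\mapsto\det(S'-S)$ on $\mathcal{A}$. These functions span a space of dimension at most $L$, for some positive integer $L$ depending only on $D$. Since $D$ is even, $F_S(S')=F_{S'}(S)$. If $(S_j)_{j\in J}$ is degenerate, then so is the set
$$\left\{S\in\mathcal{A}:\ F_S\in\operatorname{span}\{F_{S_j}:j\in J\}\right\}.$$
Indeed, if $F_S=\sum_jc_jF_{S_j}$ and $F_{S'}=\sum_lc'_lF_{S_l}$, then
$$F_S(S')=\sum_jc_jF_{S'}(S_j)=\sum_{j,l}c_jc'_lF_{S_l}(S_j)=0.$$

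Let $k_0=DL$. In a degenerate sequence of $k_0$ matrices we can choose $L$ terms whose functions span those of all the others. By Lemma \ref{lemma:skew}, the probability that $k_0$ independent random matrices are degenerate is therefore at most $2^{k_0}p^{-(D-1)(k_0-L)}$. The expected number of $k_0$-subsets of $H$ with degenerate matrices is then at most
$$p^{(D-2)k_0}\cdot 2^{k_0}p^{-(D-1)(k_0-L)}=(2^D/p)^L<1.$$
Fix a choice for which there are none. Then any $k_0$ elements of $H$ contain a good pair, and we can take $k$ to be the Ramsey number $R(k_0,k_1)$.
\end{proofof}

The next proposition solves the problem about sums. It is the only place where the order of the rows is designed. For $d\geq 1$ put $P=2^d$. A {\it role} is an integer $i\in\{0,\dots,P-1\}$, which we also view as a binary word of length $d$.

\begin{proposition}\label{prop:sums}
There is a constant $C\geq 1$ such that for every $d\geq 1$ and every prime $p\geq 2^{Cd^2}$ there are a linearly ordered set $Z$ with $\frac{p}{4tP}\leq|Z|\leq\frac pP$ and a map $w:\{0,\dots,P-1\}\times Z\to\F_p$ with the following properties. For a tuple of roles $I=(i_1,\dots,i_t)$ and $s\in\F_p$, let
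$$Z(I,s)=\{z\in Z:\ w(i_1,z)+\dots+w(i_t,z)=s\}.$$
\begin{enumerate}
\item For each $s$, the set $Z(I,s)$ is non-empty for at most $t!$ tuples $I$.
\item If all entries of $I$ are equal, then $|Z(I,s)|\leq 1$ for each $s$.
\item From any $2^t$ distinct roles one can form tuples $I$ and $I'$, each with distinct entries, such that there are no $s,s'\in\F_p$ and $z^1\leq z^2<z^3\leq z^4$ with $z^2,z^3\in Z(I,s)$ and $z^1,z^4\in Z(I',s')$.
\end{enumerate}
\end{proposition}

\begin{proofof}{Proposition \ref{prop:sums}}
Let $G=(3t^2P)^{2t}$. Choose integers $g_0,\dots,g_{P-1}\in[1,G]$ which satisfy no non-trivial integer relation $\sum_i\mu_ig_i=0$ with all $|\mu_i|\leq t^2$ and at most $2t$ non-zero coefficients. This can be done greedily, since at each step at most $t^2((2t^2+1)P)^{2t-1}<G$ values are forbidden.

A {\it level} is a pair $\ell=(\delta,j)$ with $1\leq\delta\leq d$ and $1\leq j\leq t-1$. Levels are ordered lexicographically. Given such a level and a role $i$, let $\pi$ be the integer represented by the first $\delta-1$ digits of $i$ (so $\pi=0$ if $\delta=1$), and put
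$$\lambda_\ell(i)=\begin{cases}(t-j)g_\pi&\text{if the $\delta$-th digit of $i$ is $0$,}\\-jg_\pi&\text{if it is $1$.}\end{cases}$$
For a tuple $I=(i_1,\dots,i_t)$, let
$$\lambda_\ell(I)=\lambda_\ell(i_1)+\dots+\lambda_\ell(i_t),\qquad g(I)=g_{i_1}+\dots+g_{i_t}.$$
Then $|\lambda_\ell(I)|\leq t^2G$ and $0<g(I)\leq tG$. We call $\ell$ a {\it hole} of $I$ if $\lambda_\ell(I)=0$.

Suppose that the entries of $I$ are not all equal. Let $\delta$ be the first position at which they do not all agree, and let $j_0$ of them have the digit $0$ there. Then $1\leq j_0\leq t-1$ and $\lambda_{(\delta,j)}(I)=t(j_0-j)g_\pi$, where $\pi$ represents the common prefix. So $I$ has exactly one hole with first coordinate $\delta$.

Put $U=12dt^4G^2$. By Bertrand's postulate we can assign to the levels distinct primes $p_\ell\in(U,2^{dt}U]$. Their product $W$ is $2^{O(d^2)}$, and we choose $C$ so that $2^{Cd^2}\geq tPW$. Let $Z_\ell$ be the set of all $z\in\{0,\dots,p_\ell-1\}$ such that
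$$\lambda z\not\equiv y\pmod{p_\ell}\quad\text{for all integers $\lambda,y$ with }0<|\lambda|\leq t^2G\text{ and }|y|\leq tG.$$
Each such $\lambda$ is invertible modulo $p_\ell$, so at most $6t^3G^2\leq p_\ell/(2dt)$ residues are excluded. Hence $\prod_\ell|Z_\ell|\geq W/2$. Let $N=\lfloor p/(tPW)\rfloor\geq 1$ and
$$Z=\Big(\prod_\ell Z_\ell\Big)\times\{0,\dots,N-1\}.$$
This set has the required size. We write its elements as $z=((z_\ell)_\ell,z_*)$ and order them lexicographically, with $z_*$ last. Using the Chinese remainder theorem, let $w(i,z)$ be the unique integer such that
$$\lfloor w(i,z)/W\rfloor=Pz_*+i\qquad\text{and}\qquad w(i,z)\equiv\lambda_\ell(i)z_\ell+g_i\pmod{p_\ell}\ \text{ for all }\ell.$$
Since $0\leq w(i,z)<PNW\leq p/t$, the equation defining $Z(I,s)$ holds in the integers whenever it holds in $\F_p$. In particular, every $z\in Z(I,s)$ satisfies
\begin{equation}\label{eq:sum}
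s\equiv\lambda_\ell(I)z_\ell+g(I)\pmod{p_\ell}\quad\text{for all }\ell.
\end{equation}

The value $w(i,z)$ determines $i$ and $z_*$, and then every $z_\ell$, because $\lambda_\ell(i)$ is invertible modulo $p_\ell$. So for each $s$ there is at most one pair $(i,z)$ with $t\,w(i,z)=s$. This proves property 2. It also proves property 1, unless $Z(I,s)\neq\emptyset$ for some $I$ whose entries are not all equal. In that case let $\ell$ be a hole of $I$. If $z\in Z(J,s)$ for some tuple $J$, then (\ref{eq:sum}) gives
$$\lambda_\ell(J)z_\ell\equiv g(I)-g(J)\pmod{p_\ell}.$$
By the definition of $Z_\ell$ we must have $\lambda_\ell(J)=0$, and so $g(I)=g(J)$. By the choice of the $g_i$, the tuple $J$ is a permutation of $I$. This proves property 1.

For property 3, let $\mathcal{R}_1$ be the given set of $2^t$ roles. For $a=1,\dots,t$, let $\delta_a$ be the first position at which the words of $\mathcal{R}_a$ do not all agree, and split $\mathcal{R}_a$ according to this digit. Let $\mathcal{R}_{a+1}$ be a largest part, and take $i_a$ from the other part. This is possible because $|\mathcal{R}_a|\geq 2^{t+1-a}$. Finally, take $i_{t+1}\in\mathcal{R}_{t+1}$. Then $\delta_1<\dots<\delta_t$, and $i_a$ first differs from each later word at position $\delta_a$. Put
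$$I=(i_1,\dots,i_t),\qquad I'=(i_2,\dots,i_{t+1}).$$
If $\delta<\delta_1$, then $\lambda_{(\delta,j)}(I)=t\lambda_{(\delta,j)}(i_1)\neq 0$. If $\delta>\delta_1$, then no other entry of $I$ has the same first $\delta-1$ digits as $i_1$, so $\lambda_{(\delta,j)}(I)\neq 0$ by the choice of the $g_i$. Thus $I$ has a unique hole $\ell$, and its first coordinate is $\delta_1$. In the same way $I'$ has a unique hole $\ell'$, with first coordinate $\delta_2$. In particular $\ell<\ell'$.

Suppose that $z^1,\dots,z^4$ are as in property 3. By (\ref{eq:sum}), $z^1$ and $z^4$ agree at every level other than $\ell'$, and hence at all levels up to and including $\ell$. As the order is lexicographic, $z^2_\ell=z^3_\ell$. By (\ref{eq:sum}) again, $z^2$ and $z^3$ agree at all the other levels too. Therefore $w(i,z^3)-w(i,z^2)=PW(z^3_*-z^2_*)$ for every role $i$. Summing over the entries of $I$ gives $z^2_*=z^3_*$. So $z^2=z^3$, a contradiction.
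\end{proofof}

We can now describe the pattern. Let $k\geq k_1$ be given by Proposition \ref{prop:maps}, and put $\beta=\binom{k_1}{t}\,t!\,\eta$. A {\it band} is a $\binom kt\times k$ matrix whose rows are all the vectors with exactly $t$ ones, in some fixed order. Let $A$ consist of $4\beta$ bands, placed one below another. Note that $A$ depends only on $t$ and $\epsilon$.

\begin{proposition}\label{prop:matrix}
Let $d\geq 1$, let $p\geq 2^{Cd^2}$ be a sufficiently large prime, and let $Q\geq p$ be a prime. Then there is an $A$-free matrix with $p^{\eta+\nu}\lceil Q/P\rceil$ columns and $m_0$ rows, each row containing exactly $p^{\eta}$ ones, where
$$\frac{(Qp^{\nu})^t}{4tP}\leq m_0\leq\frac{(Qp^{\nu})^t}{P}.$$
\end{proposition}

\begin{proofof}{Proposition \ref{prop:matrix}}
Take $H,V,X,\varphi_h$ from Proposition \ref{prop:maps} and $Z,w$ from Proposition \ref{prop:sums}. We also need functions $f_h:\F_Q^t\to\F_Q$, $h\in H$, such that for distinct $h_1,\dots,h_t$ the map
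\begin{equation}\label{eq:slabs}
b\mapsto(f_{h_1}(b),\dots,f_{h_t}(b))\quad\text{takes each value at most $\eta$ times.}
\end{equation}
These come from Reed--Solomon codes. If $t\geq 3$, regard $H$ as a subset of $\F_Q$ and let $f_h(b)=b_1+b_2h+\dots+b_th^{t-1}$. If $t=2$, assign to the $p^{\eta}\leq Q^{\eta}$ elements of $H$ distinct polynomials $q_h$ over $\F_Q$ of degree at most $\eta$ with zero constant term, and let $f_h(b)=b_1+q_h(b_2)$. In the second case (\ref{eq:slabs}) holds because $q_{h_1}-q_{h_2}$ is a non-constant polynomial of degree at most $\eta$.

The rows of our matrix $M$ are the triples $(b,z,x)\in\F_Q^t\times Z\times X$. They are ordered lexicographically, with arbitrary orders on $\F_Q^t$ and $X$. The rows with a given $b$ form an interval, which we call a {\it slab}. The columns are the triples $(h,v,\tau)$ with $h\in H$, $v\in V$ and $0\leq\tau<\lceil Q/P\rceil$, in any order. For each $h$ and $b$, write
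$$f_h(b)=P\,\tau(h,b)+i(h,b),\qquad 0\leq i(h,b)<P.$$
We call $i(h,b)$ the role, in the slab $b$, of every column with first coordinate $h$. The row $(b,z,x)$ has its ones in the columns
$$\Big(h,\ \varphi_h\big(x,w(i(h,b),z)\big),\ \tau(h,b)\Big),\qquad h\in H.$$
The numbers of rows, columns and ones are as stated. It remains to show that $M$ is $A$-free.

Suppose that $M$ contains a copy of $A$. Any two of its $k$ columns have a one in a common row, so their first coordinates are distinct. By Proposition \ref{prop:maps}, there is a set $K$ of $k_1$ of these columns such that the first coordinates of any $t$ of them form a good set.

Consider a $t$-set $T=\{(h_j,v_j,\tau_j):1\leq j\leq t\}\subset K$, and let $s_T$ be the element of $\F_p$ given by the definition of a good set. Let $(b,z,x)\in N(T)$, and let $I=(i_1,\dots,i_t)$ be the tuple of roles of the columns of $T$ in the slab $b$. Then
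\begin{equation}\label{eq:row}
z\in Z(I,s_T),\quad\text{and $x$ is determined by $T$, $b$ and $z$.}
\end{equation}
By property 1 of Proposition \ref{prop:sums}, there are at most $t!$ possibilities for $I$. Each of them prescribes the values $f_{h_j}(b)=P\tau_j+i_j$. So by (\ref{eq:slabs}), the set $N(T)$ meets at most $t!\,\eta$ slabs.

Now look only at those rows of the copy which correspond to $t$-subsets of $K$. They lie in at most $\beta$ slabs. Since slabs are intervals, the slab changes at most $\beta-1$ times as we go down these rows. Divide the bands into $\beta$ runs of four consecutive bands. Then in one of the runs, all the rows under consideration lie in a single slab $b$.

Suppose that some $t$ columns of $K$ have the same role in this slab, and let $T$ be the set of these columns. By (\ref{eq:row}) and property 2, the slab contains at most one row of $N(T)$. But the four bands provide four such rows, a contradiction.

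Hence each role occurs at most $t-1$ times, and the columns of $K$ have at least $2^t$ distinct roles. Let $I$ and $I'$ be given by property 3, and let $T,T'\subset K$ be $t$-sets with these roles. Take the rows corresponding to $T'$, $T$, $T$ and $T'$ in the first, second, third and fourth band of the run, respectively. Their middle coordinates satisfy $z^1\leq z^2\leq z^3\leq z^4$. By (\ref{eq:row}), we have $z^1,z^4\in Z(I',s_{T'})$ and $z^2,z^3\in Z(I,s_T)$. Moreover $z^2\neq z^3$, since otherwise (\ref{eq:row}) would make the second and third rows equal. This contradicts property 3.
\end{proofof}

All that is left is to choose the parameters.

\begin{proofof}{Theorem \ref{main}}
Write $m=n^{\alpha}$, so that $\alpha_t+\epsilon\leq\alpha\leq t-\epsilon$. Let $\gamma=\sqrt{\epsilon/(2t\eta C)}$, and put
$$d=\lfloor\gamma\sqrt{\log n}\rfloor,\qquad P=2^d,\qquad Y=(Pm)^{1/t}.$$
By Bertrand's postulate there is a prime $p$ with
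$$2^{-\eta}\cdot\frac{nP}{2Y}\leq p^{\eta}\leq\frac{nP}{2Y}.$$
Since $P=n^{o(1)}$, we have $Y=n^{\alpha/t+o(1)}$ and $p=n^{(1-\alpha/t)/\eta+o(1)}$, uniformly in $\alpha$. For large $n$ it follows that $p\geq n^{\epsilon/(2t\eta)}\geq 2^{Cd^2}$. By (\ref{eq:range}), the quantity
$$\frac{\alpha}{t}-\frac{\nu+1}{\eta}\Big(1-\frac{\alpha}{t}\Big)$$
is bounded below by a positive constant, so $Y\geq 2p^{\nu+1}$ for large $n$. Hence there is a prime $Q\geq p$ with $Y/2\leq Qp^{\nu}\leq Y$.

Take the matrix from Proposition \ref{prop:matrix}. It has at most $2p^{\eta}Y/P\leq n$ columns, and its number of rows satisfies $m/(2^{t+2}t)\leq m_0\leq m$. The number of its ones is
$$m_0p^{\eta}=\Omega\Big(\frac{mnP}{Y}\Big)=\Omega\left(P^{1-1/t}\,nm^{1-1/t}\right).$$
Since $A$ has no zero row or column, we can pad this matrix with zeros to an $A$-free $m\times n$ matrix. The theorem follows with $c=\gamma/3$.
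\end{proofof}

\section{Concluding remarks}

The square case is the main question left open. Our construction needs $m/n$ to be a power of $n$, and we suspect that this is not an accident.

\begin{conjecture}\label{conj}
If $A$ has at most two ones in each row, then $\ex(n,n,A)=O(n^{3/2})$.
\end{conjecture}

By Theorem \ref{main}, a proof of Conjecture \ref{conj} would have to be sensitive to the shape of the matrix, unlike the proof of Theorem \ref{unordered}. It could not give the bound $O(n\sqrt m)$ for $m=\lceil n^{1+\epsilon}\rceil$ with any $\epsilon>0$ independent of $A$.

We finish by showing that for $t=2$ the extra factor in Theorem \ref{main} is essentially as large as it can be. We do not know whether the same is true for $t\geq 3$.

\begin{proposition}\label{prop:upper}
If $A$ has $a$ rows and at most two ones in each row, then for all $m\geq 4$ and all $n$,
$$\ex(m,n,A)\leq(n\sqrt m+m)\cdot 2^{O_A\left(\sqrt{\log m}\,(\log\log m)^{a+1}\right)}.$$
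\end{proposition}

The proof follows that of Theorem \ref{JJMM} in \cite{JJMM24}. To save colors, we apply the tree lemma from that paper twice, first to the rows and then to the scales. For distinct integers $x,y\geq 0$, let $\delta(x,y)$ be the exponent of the largest power of $2$ at which their binary expansions differ. For fixed $x$, this is a monotone function of $y$ on each side of $x$. For a finite set $E$ of non-negative integers and $x\in E$, put
$$\Delta^{+}(x,E)=\{\delta(x,y):y\in E,\ y>x\},\qquad\Delta^{-}(x,E)=\{\delta(x,y):y\in E,\ y<x\}.$$

\begin{lemma}\label{lemma:tree}
For every integer $\theta\geq 1$, at most $4^{\theta}$ elements $x\in E$ satisfy both $|\Delta^+(x,E)|<\theta$ and $|\Delta^-(x,E)|<\theta$.
\end{lemma}

This is the binary case of \cite[Lemma 2.1]{JJMM24}. To see it, walk down the binary tree of prefixes of elements of $E$, tossing a fair coin at each branching vertex. The walk ends at $x$ with probability $2^{-|\Delta^+(x,E)|-|\Delta^-(x,E)|}$, and these probabilities add up to $1$.

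\begin{proofof}{Proposition \ref{prop:upper}}
We may assume that $A$ has $k\geq 2$ columns. Let $M$ be an $A$-free $m\times n$ matrix with rows $0,\dots,m-1$. Put $L=\lceil\log m\rceil$, $g=\lceil\sqrt L\rceil$ and $\theta=(4^a+1)g$. For a pair $T$ of columns and $r\in N(T)$, say that $T$ is {\it rich at $r$} if $|\Delta^{\sigma}(r,N(T))|\geq\theta$ for some sign $\sigma$, and {\it poor at $r$} otherwise. By Lemma \ref{lemma:tree}, each pair is poor at no more than $4^{\theta}$ rows.

Fix a row $r$, and let $T$ be rich at $r$ with sign $\sigma$. The set
$$\Lambda=\{\lfloor\delta/g\rfloor:\ \delta\in\Delta^{\sigma}(r,N(T))\}$$
has more than $4^a$ elements. By Lemma \ref{lemma:tree}, there are $\mu\in\Lambda$, a sign $\sigma'$ and an $a$-element set $J\subset\Delta^{\sigma'}(\mu,\Lambda)$. Give $T$ the color $(\sigma,\mu,\sigma',J)$. The number of available colors is $q=O(\sqrt L(\log L)^a)$.

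For $j\in J$, consider the rows $y$ on the side $\sigma$ of $r$ for which $\mu'=\lfloor\delta(r,y)/g\rfloor$ lies on the side $\sigma'$ of $\mu$ and satisfies $\delta(\mu,\mu')=j$. By monotonicity these rows form an interval. The $a$ intervals obtained in this way are disjoint, they depend only on $r$ and the color, and each of them meets $N(T)$. If all pairs from some $k$ columns had the same color, we could therefore embed $A$ in these columns, using one interval for each row. So there are no such $k$ columns.

Let $R=q^{qk}$. By the standard bound for multicolor Ramsey numbers, any $R$ columns with a one in row $r$ contain a pair which is poor at $r$. If row $r$ has $d_r\geq R$ ones, then by averaging at least $\binom{d_r}{2}/\binom R2\geq d_r^2/R^2$ pairs are poor at $r$. Hence
$$\sum_{r:\,d_r\geq R}d_r^2\leq R^2\,4^{\theta}n^2.$$
By the Cauchy--Schwarz inequality, $M$ has at most $R\,2^{\theta}n\sqrt m+Rm$ ones. Since $\log(R\,2^{\theta})=O(\sqrt L(\log L)^{a+1})$, this is the required bound.
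\end{proofof}

\end{document}
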